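\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,stmaryrd,booktabs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\PL}{\mathrm{PL}}
\newcommand{\MTL}{\mathrm{MTL}}
\newcommand{\sneg}{{\sim}}
\newcommand{\bor}{\ovee}
\newcommand{\bigbor}{\mathop{\text{\Large$\ovee$}}\displaylimits}
\newcommand{\sor}{\mathbin{\dot\vee}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fp}{\mathrm{fp}}
\newcommand{\del}{\mathrm{del}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\test}[1]{\langle #1\rangle}
\newcommand{\arith}[1]{\llbracket #1\rrbracket}

\title{Polynomial translations for all first-order atoms of dependency}
\author{Claude}
\date{Autonomous unpublished manuscript}

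\begin{document}

\begin{abstract}
Propositional team logic defines every property of teams, but short definitions are known for only a few atoms of dependency, each by its own construction. We prove that every first-order definable atom has a polynomial translation to propositional team logic with Boolean negation. The translation has bounded negation depth, uses neither quantifiers nor auxiliary propositions, and is correct for both lax and strict splitting. It extends to modular counting, to comparisons of first-order counting terms, and to modal team logic. The proof turns a first-order property into a multiparty protocol in which each player uses a part of the team as memory and gives up the information stored there. We also show that such translations must nest negation inside the splitting disjunction.
\end{abstract}

\maketitle

\section{Introduction}

In \emph{team semantics}, which goes back to Hodges~\cite{Hod97}, a formula is evaluated on a set of assignments, called a \emph{team}. This makes it possible to state relationships between variables as atomic formulas. The standard examples are dependence~\cite{Vaa07}, independence~\cite{GV13}, inclusion and exclusion~\cite{Gal12}, and anonymity. Each of these imposes a first-order condition on the relation formed by the values of its arguments. This observation led to the general notion of a \emph{first-order atom}, studied in the first-order setting~\cite{Kuu15,Gal15} and in the modal setting~\cite{KMSV17}. It covers, among much else, all embedded dependencies of database theory.

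Propositional team logic with the Boolean negation $\sneg$ is expressively complete~\cite{YV17}, and modal team logic expresses all identity-free first-order atoms~\cite{KMSV15}. In these logics the question about an atom is therefore how long its definition has to be. Expanding the first-order quantifiers over all assignments gives formulas that are exponential in the number of arguments.

Polynomial definitions have been found one atom at a time. Hannula et al.~\cite{HKVV18} gave them for dependence and totality. Lück and Vilander~\cite{LV19}, building on a lower bound of Hella et al.~\cite{HLSV14}, proved that the five standard atoms need exponential length in the \emph{existential fragment}, where splits of the team are only quantified existentially. They then defined all five polynomially in the full logic. Their formulas put one negation in front of an existential formula, except that general anonymity is a splitting disjunction of such formulas. They also defined the parity of a team, using strict splitting and linearly many nested negations. Translations that reduce the arity of atoms are studied in~\cite{HHV25}. For generalized atoms, the earlier results we know of concern expressive power~\cite{KMSV15} and complexity~\cite{KMSV17,HKLV16}, and give no short definitions.

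There is a reason to doubt that a general result exists. To simulate a first-order quantifier, a formula has to remember an assignment while it inspects the others. With fresh quantified propositions this is easy. Without them, a formula can only pass to a subteam, and the assignments left behind are lost. The formulas in~\cite{LV19} avoid this problem by finding, for each atom, assignments that can safely be discarded. For an arbitrary first-order property, any assignment may matter.

\begin{table}[t]\centering\small
\begin{tabular}{llll}
\toprule
Property & Formulas & Length & Reference\\
\midrule
Five standard atoms & existential & exp & \cite{LV19}\\
Five standard atoms & negation depth $1$ & poly & \cite{LV19}\\
Parity & strict, linear negation depth & poly & \cite{LV19}\\
\midrule
Division atom & no negation inside splits & exp & Thm.~\ref{thm:lower}\\
Every first-order atom & bounded negation depth & poly & Cor.~\ref{cor:atoms}\\
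First-order with modular counting & bounded negation depth & poly & Thm.~\ref{thm:main}\\
Parity, comparisons of counts & bounded negation depth & poly & Cor.~\ref{cor:count}\\
\bottomrule
\end{tabular}
\medskip
\caption{Earlier and new bounds. The new upper bounds hold for lax and for strict splitting. The degree of the polynomial and the negation depth depend on the property.}\label{tab:results}
\end{table}

\subsubsection*{Contribution}

We show that the full logic defines \emph{every} first-order atom succinctly. More generally, consider first-order formulas whose quantifiers range over the team and may count modulo fixed numbers. For each bound on the quantifier rank, Theorem~\ref{thm:main} translates such formulas to team formulas of bounded negation depth in polynomial time. It also defines each bit of the number of satisfying tuples. The bound on the rank cannot be dropped unless $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$. Table~\ref{tab:results} summarizes the results.

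Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:lower} we show that negating existential formulas, as in~\cite{LV19}, cannot give the general theorem: it already fails when one quantifier in the definition of independence is changed. Section~\ref{sec:upper} proves the upper bound and transfers it to modal team logic.

The main idea is to accept the loss of information and to lose different information in different subformulas. We hash the team into polynomially many regions. Each region serves as memory for a computation on the rest of the team. No single computation sees the whole team, but together their results determine the answer. This is a simultaneous protocol in the number-on-the-forehead model~\cite{CFL83}.

Several ingredients come from complexity theory. The polynomial behind the protocol combines the approximation method of Razborov and Smolensky~\cite{Raz87,Smo87} with modulus amplification~\cite{Tod91,Yao90,BT94}; see~\cite{AG94} for a uniform version. Håstad and Goldmann~\cite{HG91} observed that low degree yields multiparty protocols, and we evaluate the polynomial along a line as in~\cite{BF90}. The negation depth is bounded by Nepomnja\v{s}\v{c}i\u{\i}'s method~\cite{Nep70}. Simulating Boolean quantifiers by splits is familiar from hardness proofs~\cite{Mul14,HKVV18}, where one is free to choose the team. Here the team is arbitrary, and it has to be both the input and the memory.

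\section{Preliminaries}\label{sec:prelim}

A \emph{domain} $\Phi$ is a finite list of propositions, and a \emph{$\Phi$-team} is a set of assignments $\Phi\to\{0,1\}$. We identify assignments with bit strings and order them lexicographically. Logarithms are binary.

\begin{defi}[Formulas]
The \emph{literals} are $\top$, $\bot$, $p$, $\neg p$, and these preceded by $\sneg$. A team satisfies $\top$, $\bot$, $p$ or $\neg p$ if all its members do so classically. The connectives $\land$, $\bor$ and $\sneg$ are Boolean conjunction, disjunction and negation. The \emph{lax splitting disjunction} is defined by
\[
T\vDash\varphi\lor\psi \iff S\vDash\varphi \text{ and } U\vDash\psi \text{ for some } S,U \text{ with } S\cup U=T .
\]
The \emph{strict} version $\sor$ also requires $S\cap U=\emptyset$.

We write $\PL(\sneg)$ for the formulas built from literals with $\land,\bor,\lor,\sneg$. Formulas built with $\land,\bor,\lor,\sor$ are \emph{existential}. The \emph{negation depth} is the nesting depth of $\sneg$ outside literals, and $|\varphi|$ is the length of $\varphi$.
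\end{defi}

The connective $\bor$ can be expressed with $\land$ and $\sneg$ at linear cost, so its presence matters only for the negation depth.

A formula without $\sneg$ that uses only $\land$ and $\lor$ is \emph{purely propositional}. The letters $\alpha,\beta,\gamma$ are reserved for such formulas. They are \emph{flat}: they hold in a team iff they hold classically in every member. We write $\neg\alpha$ for the negation normal form of the classical negation, and $T_\alpha$ for the set of members of $T$ satisfying $\alpha$. The formula $\E\alpha:=\top\lor(\sneg\bot\land\alpha)$ says that $T_\alpha\neq\emptyset$.

\begin{lem}\label{lem:delete}
Each of $\alpha\lor\varphi$ and $\alpha\sor\varphi$ holds in $T$ iff $S\vDash\varphi$ for some $S$ with $T_{\neg\alpha}\subseteq S\subseteq T$.
\end{lem}
\begin{proof}
The right part of a witnessing split contains $T_{\neg\alpha}$, by flatness. Conversely, $(T\setminus S,S)$ is a strict split whose left part satisfies $\alpha$.
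\end{proof}

Call a $\PL(\sneg)$-formula \emph{plain} if the left argument of every $\lor$ is purely propositional. By Lemma~\ref{lem:delete}, a plain formula keeps its meaning when $\lor$ is replaced by $\sor$.

\begin{lem}\label{lem:subst}
Let $\varphi\in\PL(\sneg)$ have domain $p_1,\dots,p_n$. Obtain $\varphi[\vec\alpha]$ by replacing $p_i$ with $\alpha_i$ and $\neg p_i$ with $\neg\alpha_i$. Then $T\vDash\varphi[\vec\alpha]$ iff $\{s(\vec\alpha)\mid s\in T\}\vDash\varphi$, where $s(\vec\alpha)$ is the string of truth values of $\vec\alpha$ under $s$.
\end{lem}
\begin{proof}
By induction on $\varphi$. Literals are handled by flatness. For $\lor$, the image of a split is a split, and every split of the image of $T$ is the image of a split of $T$, namely its preimage.
\end{proof}

This substitution preserves plainness and adds at most one to the negation depth.

\begin{defi}[Queries]
A \emph{query} over $\Phi$ is a first-order formula whose variables range over the members of a team. It is built from truth constants and atomic formulas $p(s)$, for $p\in\Phi$, with $\neg$, $\land$, $\exists s$ and the modular quantifiers $\exists^{r\bmod e}s$. The latter say that the number of witnesses is congruent to $r$ modulo $e$.

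For a query $\theta(s_1,\dots,s_k)$, let $\#\theta(T)$ be the number of tuples in $T^k$ that satisfy $\theta$. If $k=0$, this is the truth value of $\theta$. We call $\theta$ a \emph{$q$-query} if $k$ plus the quantifier rank is at most $q$, and all moduli are at most $q$.
\end{defi}

Equality and lexicographic order of assignments are quantifier-free queries of polynomial length.

\begin{defi}[First-order atoms]
Let $\delta$ be a first-order sentence with equality and one $k$-ary relation symbol. For tuples $\vec\alpha_1,\dots,\vec\alpha_k$ of a common length $n$, let
\[
T\vDash D_\delta(\vec\alpha_1;\dots;\vec\alpha_k)\iff
\bigl(\{0,1\}^n,\ \{(s(\vec\alpha_1),\dots,s(\vec\alpha_k))\mid s\in T\}\bigr)\vDash\delta .
\]
\end{defi}

The five standard atoms have this form, after padding shorter tuples with $\bot$. We use one classical fact about Boolean formulas.

\begin{prop}[\cite{BCH86,Vol99}]\label{prop:arith}
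Iterated addition, comparison, and division with remainder of binary numbers have Boolean circuits of bounded fan-in and logarithmic depth, constructible in polynomial time. Hence every output bit of a composition of boundedly many such operations has a Boolean formula constructible in polynomial time.
\end{prop}

We can apply a Boolean formula to team formulas by pushing its negations to the inputs and using $\land,\bor,\sneg$. This adds at most one to the negation depth.

\section{An exponential lower bound for unnested negation}\label{sec:lower}

The independence atom says that for all $s,t\in T$ some $u\in T$ agrees with $s$ on $\vec p$ and with $t$ on $\vec q$. Changing the first quantifier gives the \emph{division atom}
\[
\exists s\,\forall t\,\exists u\,\bigl(u(\vec p)=s(\vec p)\land u(\vec q)=t(\vec q)\bigr).
\]
View the team as a set of cells in a matrix, with rows indexed by the values of $\vec p$ and columns by the values of $\vec q$. The atom says that some nonempty row is \emph{full}, that is, it meets every nonempty column.

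\begin{thm}\label{thm:lower}
Let $\vec p$ and $\vec q$ be disjoint lists of $n\geq3$ propositions each. Every Boolean combination of existential formulas that defines the division atom has length greater than $2^{n-2}$.
\end{thm}

The proof uses a certificate version of the density bound in~\cite{LV19}.

\begin{lem}\label{lem:cert}
If $\varphi$ is existential and $T\vDash\varphi$, then there is $S\subseteq T$ with $|S|\leq|\varphi|$ such that every $T'$ with $S\subseteq T'\subseteq T$ satisfies $\varphi$.
\end{lem}
\begin{proof}
A literal without $\sneg$ needs no witness, and a true literal with $\sneg$ needs one. For $\land$ take the union of the two sets, and for $\bor$ take the set of a true disjunct. For a split $(T_1,T_2)$, take the union of the sets for $T_1$ and $T_2$. Then $(T'\cap T_1,T'\cap T_2)$ is a witnessing split of $T'$, and it is strict if $(T_1,T_2)$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
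Let $m=2^{n-1}$. Suppose a Boolean combination $\psi$ of existential formulas $\varphi_1,\dots,\varphi_r$ defines the atom and $|\psi|\leq m/2$. Choose rows $a_1,\dots,a_m$ and columns $b_1,\dots,b_m,c_1,\dots,c_m$. Start with the team
\[
\{(a_i,c_j)\mid 1\leq i,j\leq m\}\cup\{(a_i,b_j)\mid i\neq j\},
\]
which has no full row. We will repeatedly delete cells. Whenever some $\varphi_h$ is true for the first time, we \emph{protect} the set given by Lemma~\ref{lem:cert}. Protected cells are never deleted. Thus at most $m/2$ cells are protected, each $\varphi_h$ stays true once it is true, and the value of $\psi$ changes at most $r\leq m/2$ times.

We perform $m/2$ rounds. In each round, choose an index $i$ not used before such that column $b_i$ has no protected cell. This is possible since fewer than $m$ indices are excluded. Delete column $b_i$. Now row $a_i$ is full. Next, delete an unprotected cell $(a_i,c_j)$.

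After this no row is full. Each used row misses a column $c_j$, which still meets every unused row. Each unused row $a_{i'}$ misses the nonempty column $b_{i'}$. So the value of $\psi$ changes $m$ times in total, a contradiction.
\end{proof}

\section{Polynomial upper bounds for first-order properties}\label{sec:upper}

We state the main theorem first and prove it in Sections~\ref{sec:hash}--\ref{sec:assemble}.

\begin{thm}\label{thm:main}
For every $q$ there are a constant $d$ and a polynomial-time algorithm with the following property. Given a domain $\Phi$, a $q$-query $\theta$ over $\Phi$ and an index $\iota\leq q|\Phi|$, it outputs a plain $\PL(\sneg)$-formula $\varphi$ over $\Phi$, of negation depth at most $d$, such that for all $\Phi$-teams $T$
\[
T\vDash\varphi\iff\text{bit $\iota$ of $\#\theta(T)$ is $1$}.
\]
In particular, every closed $q$-query is equivalent to such a formula.
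\end{thm}

We make two simplifications. First, we may assume that all moduli are prime. Indeed, let $e=e'\pi$ with $\pi$ prime and $e'>1$, and write $r=r_1e'+r_0$ with $0\leq r_0<e'$. Then $\exists^{r\bmod e}s\,\chi(s)$ is equivalent to
\[
\exists^{r_0\bmod e'}s\,\chi(s)\ \land\ \exists^{r_1\bmod\pi}s\,\bigl(\chi(s)\land\exists^{0\bmod e'}t\,(t\leq s\land\chi(t))\bigr),
\]
because the second conjunct counts every $e'$-th witness. Repeating this increases the length polynomially and replaces $q$ by a larger constant.

Second, we may assume that $q\geq2$ and $|\Phi|=n\geq\max(|\theta|,2)$. To achieve this, add unused propositions, and substitute $\bot$ for them at the end by Lemma~\ref{lem:subst}.

Fix $q,\theta,\iota$. From now on, \emph{polynomial} means polynomial in $n$, and constants may depend on $q$. A formula is \emph{sound} if it holds only in teams $T$ for which bit $\iota$ of $\#\theta(T)$ is $1$. It is \emph{complete} for a class of teams if it holds in all such teams of the class. We construct two sound formulas, one complete for small teams and one for large teams.

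\subsection{Hashing and small teams}\label{sec:hash}

Let $\FF$ be a field of order $2^\lambda$, with its elements written as bit strings. An irreducible polynomial representing $\FF$ can be found in time polynomial in $\lambda$~\cite{Sho90}. For $a\in\{0,1\}^n$ and $z\in\FF$, put $a(z)=\sum_{i=1}^n a_iz^{i-1}$. The map $a\mapsto a(z)$ is linear over $\FF_2$. If $a\neq b$, then $a(z)=b(z)$ for at most $n-1$ values of $z$.

If $g\colon\{0,1\}^n\to\{0,1\}^\kappa$ is affine over $\FF_2$, then the condition $g(a)=c$ is a conjunction of $\kappa$ parity conditions. It is expressed by a purely propositional formula $[g=c]$ of length $O(\kappa n^2)$.

\begin{lem}\label{lem:small}
For every polynomially bounded $M_0$, one can construct in polynomial time a sound plain formula $\varphi_{\mathrm{small}}$ of negation depth at most $1$ that is complete for teams of size at most $M_0$.
\end{lem}
\begin{proof}
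Take $\FF$ of polynomial order greater than $nM_0^2$, and let $g_z(a)=a(z)$. On every team of size at most $M_0$, some $g_z$ is injective. Injectivity of $g_z$ on the team is expressed by
\[
\bigwedge_{c\in\FF}\ \bigwedge_{p\in\Phi}\sneg\bigl(\E([g_z=c]\land p)\land\E([g_z=c]\land\neg p)\bigr).
\]
When this holds, the team is completely described by the truth values of the formulas $\E[g_z=c]$ and $\E([g_z=c]\land p)$.

Replace each quantifier of $\theta$ by a disjunction or a modular sum over the values $c$ that occur, and sum over the free variables in the same way. By Proposition~\ref{prop:arith}, each level of quantifiers multiplies the length by a polynomial. There are at most $q$ levels, so we obtain a Boolean formula of polynomial length for bit $\iota$. Conjoin it with the injectivity formula, and take the Boolean disjunction over all $z$.
\end{proof}

For large teams we need hash functions that are surjective. The construction is a standard use of universal hashing~\cite{CW79}.

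\begin{lem}\label{lem:colours}
Given $K=2^\kappa$, one can construct in time polynomial in $n$ and $K$ a list $\mathcal G$ of affine maps $\{0,1\}^n\to\{0,1\}^\kappa$ such that every set of $4K^2$ assignments is mapped onto $\{0,1\}^\kappa$ by at least half of the entries of $\mathcal G$.
\end{lem}
\begin{proof}
Put $k=4K^2$, and let $|\FF|$ be the least power of two that is at least $4nk^2$. For each $(z,u,v)\in\FF^3$, list the map that sends $a$ to the first $\kappa$ bits of $u\cdot a(z)+v$.

Fix a set of $k$ assignments and choose $(z,u,v)$ at random. The map $a\mapsto a(z)$ fails to be injective on the set with probability at most $1/4$. For every other $z$, the $k$ hash values are uniform and pairwise independent. The number of occurrences of a given value then has mean $k/K$ and variance at most $k/K$. By Chebyshev's inequality it is zero with probability at most $K/k$. So some value is missed with probability at most $K^2/k=1/4$.
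\end{proof}

\subsection{A polynomial for the query}\label{sec:poly}

We next compute $\#\theta(T)$ from one value of a polynomial of low degree. The polynomial will be evaluated by the following kind of device.

\begin{defi}[Programs]
A \emph{program} is a Boolean circuit that maps a \emph{state} in $\{0,1\}^L$, where $L>2n$, and an \emph{answer bit} to a new state. It runs on a set $V\subseteq\{0,1\}^n$, starting in state $0^L$. In each step, the first $2n$ bits of the state are read as assignments $b,b'$, and the answer bit tells whether some $a\in V$ satisfies $b\leq a\leq b'$. States with last bit $1$ are \emph{halting}. They are mapped to themselves and contain the output in fixed positions.
\end{defi}

A program can find the next element of $V$ by binary search in $O(n)$ steps. Thus an algorithm with polynomial memory that accesses $V$ only by looping over its elements can be compiled into a program of polynomial size. Its number of steps grows by at most a polynomial factor.

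For an integer polynomial $P$, let $\|P\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative and bounds the values of $P$ at Boolean points. We use a variable $x_a$ for each $a\in\{0,1\}^n$, and write $P(T)$ for the value at the characteristic vector of $T$.

\begin{lem}\label{lem:poly}
Let $m$ be an integer with $\log n\leq m\leq n$, and put $\ell=(2q+6)m$. There are a polynomial $P\in\ZZ[x_a]$ and numbers $N_1,\dots,N_\nu$, with $\nu\leq q^2$, such that:
\begin{enumerate}
\item The degree of $P$ and $\log\|P\|$ are polynomially bounded. Such bounds, and the $N_i$ in binary, can be computed in polynomial time.
\item If $|T|\leq2^m$, then $\#\theta(T)$ is obtained from $P(T)$ by taking least absolute residues modulo $N_\nu,\dots,N_1$ in this order, dividing by $2^{2\ell}$, and rounding to the nearest integer.
\item Let $\Lambda$ have polynomially many bits. Let $\xi$ be a point over $\ZZ/\Lambda$ that vanishes outside $V$, and whose coordinate $\xi_a$ for $a\in V$ is given by a fixed polynomial-size circuit applied to $a$. From $\Lambda$ and this circuit, one can construct in polynomial time a program that computes $P(\xi)$ on $V$ in $(|V|+2^m)^{O(1)}$ steps.
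\end{enumerate}
\end{lem}
\begin{proof}
\emph{Fingerprints.} Let $|\FF|=2^\ell$. A \emph{seed} is a pair $\sigma=(z,z')\in\FF^2$. Put $\fp_\sigma(a)=(z'-a(z))^{-1}$, with $0^{-1}:=0$. We claim that for every nonempty $U\subseteq\{0,1\}^n$,
\begin{equation}\label{eq:fp}
\Pr_\sigma\Bigl[\sum_{a\in U}\fp_\sigma(a)=0\Bigr]\leq (n+1)\,|U|\,2^{-\ell}.
\end{equation}
Fix $b\in U$. For all but at most $(n-1)|U|$ values of $z$, we have $b(z)\neq a(z)$ for every other $a\in U$. For such a $z$, write $\sum_{a\in U}(Y-a(z))^{-1}$ over the denominator $\prod_{a\in U}(Y-a(z))$. The numerator has degree less than $|U|$, and it is nonzero at $Y=b(z)$. Hence at most $2|U|$ values of $z'$ are roots of the numerator or the denominator. This proves~\eqref{eq:fp}.

\smallskip
\emph{Approximating the query.} Given a team $T$ and a seed $\sigma$, define \emph{$\sigma$-truth} of the subformulas of $\theta$, at arbitrary tuples of assignments, like ordinary truth in $T$ with one exception. The formula $\exists s\,\chi$ is $\sigma$-true iff $\sum_b\fp_\sigma(b)\neq0$, where $b$ ranges over the members of $T$ at which $\chi$ is $\sigma$-true.

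Suppose $|T|\leq2^m$. The existential subformulas of $\theta$, with parameters from $T$, have at most $n2^{qm}$ sets of true witnesses. Call $\sigma$ \emph{good} if all the nonempty ones have a nonzero fingerprint sum. For a good seed, induction shows that $\sigma$-truth and truth agree at all tuples from $T$. By~\eqref{eq:fp} and $n\leq2^m$, the fraction of bad seeds is at most
\[
n2^{qm}(n+1)2^{m-\ell}\leq 2^{(q+3)m+1-\ell}\leq\tfrac14\,2^{-qm}.
\]
There are at most $2^{qm}$ tuples in $T^k$, where $k$ is the number of free variables of $\theta$. So the average over all seeds of the number of $\sigma$-true tuples is within $1/4$ of $\#\theta(T)$.

\smallskip
\emph{Arithmetization.} Introduce a variable $y=y_{\sigma,\omega,\vec a}$ for each seed $\sigma$, each subformula $\omega$ beginning with a quantifier, and each tuple $\vec a$ of values for its free variables. Its \emph{intended value} is the $\sigma$-truth value of $\omega(\vec a)$. The intended value of $x_a$ is $1$ if $a\in T$, and $0$ otherwise.

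For a subformula $\chi$, define $\arith{\chi}_{\sigma,\vec a}$ recursively. An atomic formula gives its truth value, a quantified formula gives its variable $y$, negation gives $1-(\cdot)$, and conjunction gives the product. This polynomial has degree at most $n$ and norm at most $2^n$. Let
\[
Q_0=\sum_\sigma\ \sum_{a_1,\dots,a_k\in\{0,1\}^n}x_{a_1}\cdots x_{a_k}\,\arith{\theta}_{\sigma,\vec a}.
\]
If $|T|\leq2^m$, then dividing the intended value of $Q_0$ by $2^{2\ell}$ and rounding gives $\#\theta(T)$.

To each $y=y_{\sigma,\omega,\vec a}$ we assign a prime and a polynomial $Z_y$. If $\omega=\exists s\,\chi$, the prime is $2$ and
\[
Z_y=1-\prod_{i=1}^{\ell}\Bigl(1-\sum_b\fp_\sigma(b)_i\,x_b\,\arith{\chi}_{\sigma,\vec ab}\Bigr),
\]
where $\fp_\sigma(b)_i\in\{0,1\}$ is the $i$-th bit. If $\omega=\exists^{r\bmod\pi}s\,\chi$, the prime is $\pi$ and
\[
Z_y=1-\Bigl(\sum_b x_b\,\arith{\chi}_{\sigma,\vec ab}-r\Bigr)^{\pi-1}.
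\]
At the intended values, $Z_y$ is congruent to $y$ modulo its prime. In the second case this is Fermat's little theorem. The degree of $Z_y$ and the logarithm of its norm are polynomially bounded. All $y$-variables in $Z_y$ belong to formulas of smaller quantifier rank than $\omega$.

\smallskip
\emph{Eliminating the $y$-variables.} Let $A(Y)=3Y^2-2Y^3$, so that $1-A(Y)=(1-Y)^2(1+2Y)$. If $\epsilon\in\{0,1\}$ and $Y\equiv\epsilon\pmod N$, then $A(Y)\equiv\epsilon\pmod{N^2}$. Hence the $t$-fold iterate $A^t$ lifts such a congruence modulo $\pi$ to one modulo $\pi^{2^t}$. Moreover, $A^t$ has degree $3^t$, and $\|A^t(Z)\|\leq(3\max(1,\|Z\|))^{3^t}$.

List the pairs $(h,\pi)$, with $1\leq h\leq q$ and $\pi\leq q$ prime, in order of decreasing $h$. Let $\nu$ be their number. At the $i$-th pair $(h,\pi)$ we have a polynomial $Q_{i-1}$ and a bound $W_{i-1}\geq\|Q_{i-1}\|$. Let $t$ be least with $2^{2^t}>2W_{i-1}$, and put $N_i=\pi^{2^t}$. Obtain $Q_i$ by substituting $A^t(Z_y)$ for every variable $y$ of quantifier rank $h$ and prime $\pi$.

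At the intended values, $Q_i\equiv Q_{i-1}\pmod{N_i}$ and $|Q_{i-1}|<N_i/2$. So the value of $Q_{i-1}$ is the least absolute residue of the value of $Q_i$. The polynomial $P:=Q_\nu$ contains only $x$-variables, and (2) follows.

For (1), note that $3^t$ is polynomial in $\log W_{i-1}$. If we substitute polynomials of degree at most $d'\geq1$ and norm at most $W'\geq1$ into $Q$, the result has degree at most $d'\deg Q$ and norm at most $\|Q\|\,W'^{\deg Q}$. Thus each stage preserves polynomial bounds on the degree and on the logarithm of the norm. There are boundedly many stages.

For (3), we evaluate $Q_0$ without expanding it. The value of a variable $y$ is computed recursively as $A^t(Z_y)$, with the $t$ of its stage. Every sum over an assignment $b$ contains the factor $x_b$, so it can be restricted to $V$. The recursion has depth at most $q$. Each call stores polynomially many bits and makes at most $n|V|$ further calls. The outer sum has $2^{2\ell}|V|^k$ terms. Since $n\leq2^m$, the total time is $(|V|+2^m)^{O(1)}$.
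\end{proof}

\subsection{A protocol with missing regions}\label{sec:protocol}

We now divide the assignments into $J$ \emph{regions}. Player $j$ will see all of the team except region $j$.

\begin{lem}\label{lem:protocol}
There are a constant $c_0$ and a polynomially bounded power of two $J\geq2$ with the following property. Let $\log n\leq m\leq n$, and let $\rho\colon\{0,1\}^n\to\{0,1\}^{\log J}$ be affine, with its values numbered $1,\dots,J$. One can construct in polynomial time programs $\Pi_1,\dots,\Pi_J$ and a Boolean formula $B$ such that for every team $T$:
\begin{enumerate}
\item $\Pi_j$ halts on $V_j:=\{a\in T\mid\rho(a)\neq j\}$ within $(|T|+2^m)^{c_0}$ steps;
\item $B$ accepts the outputs of the programs iff $|T|\leq2^m$ and bit $\iota$ of $\#\theta(T)$ is $1$.
\end{enumerate}
The polynomial bound on the size of the programs does not depend on $m$ or $\rho$.
\end{lem}
\begin{proof}
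Choose $J$ larger than the degree bound of Lemma~\ref{lem:poly} for all $m$. Let $\Lambda>2\|P\|$ be a power of a prime greater than $J$, with polynomially many bits. Then $1,\dots,J$ are invertible in $\ZZ/\Lambda$. Over this ring, define a line $\xi(\tau)$ by
\[
\xi(\tau)_a=\begin{cases}1-\tau/\rho(a)&\text{if }a\in T,\\0&\text{otherwise.}\end{cases}
\]
The point $\xi(0)$ is the characteristic vector of $T$. For $1\leq j\leq J$, the point $\xi(j)$ vanishes outside $V_j$.

The univariate polynomial $f(\tau)=P(\xi(\tau))$ has degree less than $J$, so its $J$-th finite difference is zero. Therefore
\[
P(T)\equiv f(0)\equiv\sum_{j=1}^J(-1)^{j-1}\binom Jj f(j)\pmod\Lambda .
\]
The program $\Pi_j$ outputs the $j$-th summand, which it computes on $V_j$ by Lemma~\ref{lem:poly}(3). It also outputs the number of members of $T$ in region $j+1$, counted cyclically. These members all lie in $V_j$.

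The formula $B$ adds the second outputs and checks that $|T|\leq2^m$. It adds the first outputs and recovers $P(T)$ as the least absolute residue modulo $\Lambda$. It then decodes $\#\theta(T)$ by Lemma~\ref{lem:poly}(2). These are boundedly many operations, so Proposition~\ref{prop:arith} applies. Finally, $\rho$ is given by a $\log J\times n$ matrix and a vector, which yields the uniform size bound.
\end{proof}

\subsection{Regions as memory}\label{sec:memory}

To run $\Pi_j$ inside a team formula, we store its states in region $j$. It is convenient to do so through an auxiliary language.

\begin{defi}[Memory formulas]
A \emph{memory formula} is evaluated on a set $X$ of assignments together with a valuation of Boolean variables $\vec w$. These formulas are generated by
\[
F::=C(\vec w)\mid\test{C(a,\vec w)}\mid F\land F\mid F\bor F\mid\sneg F\mid\exists\vec w\,F\mid\del_\gamma F .
\]
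Here $C$ is a Boolean formula. The \emph{test} $\test{C(a,\vec w)}$, in which $C$ may also refer to the bits of $a$, says that some $a\in X$ satisfies $C$. The formula $\del_\gamma F$ says that $F$ holds on some $X'$ with $X_{\neg\gamma}\subseteq X'\subseteq X$. Nested quantifiers must bind different variables.
\end{defi}

\begin{lem}\label{lem:memory}
Let $F$ be a memory formula. For each of its variables $w$, let a purely propositional formula $\beta_w$ be given. Suppose the $\beta_w$ exclude one another, and exclude every $\gamma$ for which $\del_\gamma$ occurs in $F$. Put $\beta=\bigvee_w\beta_w$. For a team $S$, give $w$ the value $1$ iff $S\vDash\E\beta_w$.

One can construct in polynomial time a plain formula $F^*$, with the same negation depth as $F$, such that
\[
S\vDash F^*\iff F\text{ holds on $S_{\neg\beta}$ under this valuation},
\]
whenever $S\vDash\E\beta_w$ for every variable $w$ that is bound in $F$.
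\end{lem}
\begin{proof}
For a Boolean formula $C$ in negation normal form, obtain $C^*$ as follows. Replace disjunction by $\bor$, each $w$ by $\E\beta_w$, and each $\neg w$ by $\neg\beta_w$. Replace each literal $l$ about the bits of $a$ by $\beta\lor l$, which holds in $S$ iff all members of $S_{\neg\beta}$ satisfy $l$.

If $a$ does not occur, $C^*$ clearly has the required meaning. In general, induction on $C$ shows that $S\vDash C^*$ implies that every $a\in S_{\neg\beta}$ satisfies $C$, and that the converse holds when $S_{\neg\beta}$ is a singleton. Let ${}^*$ commute with $\land,\bor,\sneg$, and put
\begin{align*}
\test{C}^*&=\neg\beta\lor(\E\neg\beta\land C^*),\\
(\exists\vec w\,F)^*&=\Bigl(\bigvee_{w\in\vec w}\beta_w\Bigr)\lor F^*,\\
(\del_\gamma F)^*&=\gamma\lor F^*.
\end{align*}
We check these with Lemma~\ref{lem:delete}. The first formula keeps the valuation and passes to a nonempty subset of $S_{\neg\beta}$. It is correct because this subset may be a singleton.

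The second keeps $S_{\neg\beta}$ and the values of all variables outside $\vec w$. It can produce every valuation of $\vec w$, since the corresponding sets $S_{\beta_w}$ are nonempty and disjoint. The third keeps $S_\beta$ and ranges over exactly the permitted subsets of $S_{\neg\beta}$. In both cases, $\E\beta_w$ remains true for the variables bound inside $F$, so the induction hypothesis applies.
\end{proof}

Each Boolean variable can be set only once, and there are only polynomially many of them. To simulate long computations with few negations, we also store lists of states in the order of the team.

Let $K$ be a power of two with $K\geq J$, and let $g\colon\{0,1\}^n\to\{0,1\}^{\log K}$ be affine. We call its values \emph{colours}. Let $\rho$ consist of the first $\log J$ bits of $g$, so that each region has $K/J$ colours. A team is \emph{$G$-rich} if it has subsets $I_1,\dots,I_{2G+3}$ that each contain all colours, with every member of $I_i$ preceding every member of $I_{i+1}$.

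\begin{lem}\label{lem:simulate}
Fix a constant $D\geq 1$. There is a polynomial bound $K_0\geq n$, independent of $m$ and $g$, such that the following holds if $K$ is polynomially bounded and $K/J\geq K_0$. For each program $\Pi_j$ of Lemma~\ref{lem:protocol}, each output position $i$ and each $\epsilon\in\{0,1\}$, one can construct in polynomial time a plain formula $\out_{j,i,\epsilon}$ of negation depth $O(D)$. For every team $T$ that contains all colours:
\begin{enumerate}
\item If $T\vDash\out_{j,i,\epsilon}$, then output bit $i$ of $\Pi_j$ on $V_j$ is $\epsilon$.
\item The converse holds if, for some $G$, the team $T$ is $G$-rich and $\Pi_j$ halts on $V_j$ within $G^D$ steps.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L$ be the state length of $\Pi_j$. For each level $h=1,\dots,D$, reserve $L+1$ colours of region $j$, described by formulas $\gamma_{h,0},\dots,\gamma_{h,L}$. Put $\gamma_h=\bigvee_{k=0}^L\gamma_{h,k}$.

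A set $X$ encodes a \emph{list} at level $h$ as follows. Its members of colour $\gamma_{h,0}$ are \emph{markers}. Any two consecutive markers enclose a \emph{record} $u\in\{0,1\}^L$, where $u_k=1$ iff some member of colour $\gamma_{h,k}$ lies between them. With $n$-tuples $x,y,z$ and $L$-tuples $u,v$ of Boolean variables, define
\begin{align*}
\mathrm{rec}_h(x,y,u):={}&x<y\land\test{a=x\land\gamma_{h,0}(a)}\land\test{a=y\land\gamma_{h,0}(a)}\\
&\land\sneg\test{x<a<y\land\gamma_{h,0}(a)}\\
&\land\bigwedge_{k=1}^L\bigl(u_k\leftrightarrow\test{x<a<y\land\gamma_{h,k}(a)}\bigr),\\
\mathrm{first}_h(u):={}&\exists xy\,\bigl(\mathrm{rec}_h(x,y,u)\land\sneg\test{a<x\land\gamma_{h,0}(a)}\bigr),\\
\mathrm{last}_h(v):={}&\exists xy\,\bigl(\mathrm{rec}_h(x,y,v)\land\sneg\test{a>y\land\gamma_{h,0}(a)}\bigr),\\
\mathrm{adj}_h(u,v):={}&\exists xyz\,\bigl(\mathrm{rec}_h(x,y,u)\land\mathrm{rec}_h(y,z,v)\bigr).
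\end{align*}
Here $\leftrightarrow$ is expanded using $\land,\bor,\sneg$.

Let $R_0(u,v)$ say that $v$ is the next state after $u$. This formula existentially quantifies the answer bit and the values of all gates of $\Pi_j$, and checks the gates by a Boolean formula. It checks the answer bit against the test $\test{\rho(a)\neq j\land b\leq a\leq b'}$, where $b,b'$ are the first $2n$ bits of $u$. With new variables $u',v'$ at each level, put
\[
R_h(u,v):=\del_{\gamma_h}\Bigl(\mathrm{first}_h(u)\land\mathrm{last}_h(v)\land\sneg\exists u'v'\,\bigl(\mathrm{adj}_h(u',v')\land\sneg R_{h-1}(u',v')\bigr)\Bigr).
\]
Consider sets $X\subseteq T$ that contain $V_j$. Deletions preserve this condition, as they affect only region $j$.

If $R_h(u,v)$ holds on $X$, then $\Pi_j$ on $V_j$ leads from $u$ to $v$ in zero or more steps. This follows by induction on $h$, since the chosen list starts with $u$, ends with $v$, and has $R_{h-1}$ true for adjacent records.

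Conversely, suppose $T$ is $G$-rich, $X$ contains all members of $T$ with colours of levels $1,\dots,h$, and $v$ is reached from $u$ in exactly $G^h$ steps. We show by induction that $R_h(u,v)$ holds. The case $h=0$ is clear. For $h>0$, let $u^{(0)},\dots,u^{(G)}$ be the states along this run at intervals of $G^{h-1}$ steps. Keep one marker from each of $I_1,I_3,\dots,I_{2G+3}$. From $I_{2r+2}$, keep a member of colour $\gamma_{h,k}$ for each $k$ with $u^{(r)}_k=1$. Delete all other members with colours of level $h$. The resulting list is $u^{(0)},\dots,u^{(G)}$. The lower levels are untouched, so the induction hypothesis applies to all adjacent records.

Now take the memory formula
\[
F:=\exists uv\,\bigl(u=0^L\land v\text{ is halting with output bit $i$ equal to $\epsilon$}\land R_D(u,v)\bigr).
\]
It has polynomial length and negation depth $O(D)$. Its number of Boolean variables depends only on $n$, $D$ and the size of $\Pi_j$. Choose $K_0\geq n$ to bound this number plus $D(L+1)$. We can then give each variable $w$ its own unreserved colour $\beta_w$ of region $j$.

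Let $\out_{j,i,\epsilon}=F^*$. By Lemma~\ref{lem:memory}, this evaluates $F$ on $T_{\neg\beta}$, which contains $V_j$ and all members of $T$ with reserved colours. Claims (1) and (2) follow. For (2), note that a run can be extended to exactly $G^D$ steps, because halting states are fixed.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:assemble}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $J$ and $c_0$ from Lemma~\ref{lem:protocol}, put $D=4c_0$, and take $K_0$ from Lemma~\ref{lem:simulate}. Let $K$ be the least power of two with $K\geq JK_0$, and let $\mathcal G$ be given by Lemma~\ref{lem:colours}.

For $g\in\mathcal G$ and $\lceil\log n\rceil\leq m\leq n$, put the formula $B$ of Lemma~\ref{lem:protocol} in negation normal form. Obtain $B_{m,g}$ by replacing disjunction with $\bor$, and replacing each literal ``output bit $i$ of $\Pi_j$ is $\epsilon$'' with $\out_{j,i,\epsilon}$. Define
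\[
\varphi_{\mathrm{large}}:=\bigbor_{m}\ \bigbor_{g\in\mathcal G}\Bigl(B_{m,g}\land\bigwedge_{c}\E[g=c]\Bigr),
\]
where $c$ ranges over all colours.

This formula is sound. If a disjunct holds in $T$, then $T$ contains all colours. By Lemma~\ref{lem:simulate}(1), every true formula $\out_{j,i,\epsilon}$ stands for a true literal. As $B$ is monotone in its literals, it accepts the actual outputs. So bit $\iota$ of $\#\theta(T)$ is $1$.

We claim that $\varphi_{\mathrm{large}}$ is complete for teams of size $M>M_0:=(64K^2)^2$. Let $m=\lceil\log M\rceil$ and $G=\lceil\sqrt M\rceil$. Since $n\leq M\leq2^n$, this $m$ is in the permitted range. All programs halt within
\[
(M+2^m)^{c_0}\leq(3M)^{c_0}\leq M^{2c_0}\leq G^D
\]
steps. Cut the ordered team into consecutive blocks of $4K^2$ members, ignoring any remainder. There are at least $16\sqrt M-1$ blocks. By Lemma~\ref{lem:colours} and averaging, some $g\in\mathcal G$ is surjective on at least half of them, hence on at least $2G+3$ blocks. For this $g$ the team is $G$-rich. By Lemma~\ref{lem:simulate}, all formulas $\out_{j,i,\epsilon}$ then have the correct truth values. Since $M\leq2^m$, Lemma~\ref{lem:protocol}(2) proves the claim.

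Finally, take $\varphi_{\mathrm{small}}$ from Lemma~\ref{lem:small} for this $M_0$. The formula $\varphi_{\mathrm{small}}\bor\varphi_{\mathrm{large}}$ is sound, and complete for all teams. It is plain, has negation depth $O(D)$, and is constructed in polynomial time.
\end{proof}

\subsection{Upper bounds for atoms and for counting}

\begin{cor}\label{cor:atoms}
For every first-order sentence $\delta$, the atom $D_\delta(\vec\alpha_1;\dots;\vec\alpha_k)$ can be translated in polynomial time to an equivalent plain $\PL(\sneg)$-formula of bounded negation depth. In particular, it has definitions of polynomial length using only $\land,\sneg,\lor$, and using only $\land,\sneg,\sor$.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:subst}, we may assume that the arguments are $kn$ distinct propositions forming the domain. The team is then a $k$-ary relation $R$ on $\{0,1\}^n$. Let $U$ be the set of values occurring in $R$, and let $h_0\geq1$ bound the quantifier rank of $\delta$. By the Ehrenfeucht--Fraïssé game, $\delta$ holds in $(\{0,1\}^n,R)$ iff it holds in $(U,R)$ extended by $h=\min(h_0,2^n-|U|)$ isolated elements.

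For each fixed $h$, the latter condition is a query of bounded rank and polynomial length. Indeed, an existential quantifier becomes a disjunction over the $h$ isolated elements and over the $k$ components of a quantified member of the team. Equality of two components is quantifier-free, and an atomic formula for $R$ needs one quantifier.

Moreover, $|U|=\sum_{i=1}^k\#\theta_i(T)$. Here $\theta_i(s)$ says that $s$ is the least member of the team with its value in component $i$, and that this value occurs in no earlier component of any member. By Theorem~\ref{thm:main} and Proposition~\ref{prop:arith}, we can define the value of $h$ and select the appropriate query.
\end{proof}

\begin{cor}\label{cor:count}
Fix $q$. For $q$-queries $\theta,\theta'$ over $\Phi$ and a number $e\geq1$ in binary, the following properties of $\Phi$-teams have plain definitions of bounded negation depth, computable in polynomial time:
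\[
\#\theta(T)\geq\#\theta'(T),\qquad \#\theta(T)=e,\qquad e\text{ divides }\#\theta(T).
\]
This includes the parity of $|T|$, with either kind of splitting.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:arith} to the bits defined by Theorem~\ref{thm:main}.
\end{proof}

The same argument covers sums of counts. For example, let $H(\vec\alpha,\vec\beta)$ count the pairs $(s,t)\in T^2$ with $s(\vec\alpha)=t(\vec\beta)$. The tuples $\vec\alpha$ and $\vec\beta$ take every value equally often in $T$ iff $H(\vec\alpha,\vec\alpha)+H(\vec\beta,\vec\beta)=2H(\vec\alpha,\vec\beta)$, as the difference is a sum of squares. So the marginal identity atom, for the uniform distribution on the team, also has a polynomial definition.

The dependence on $q$ in Theorem~\ref{thm:main} cannot be removed under a standard assumption.

\begin{prop}\label{prop:rank}
If all closed queries $\theta$ over $\Phi$ have equivalent $\PL(\sneg)$-formulas of length polynomial in $|\theta|+|\Phi|$, then $\mathrm{PSPACE}\subseteq\mathrm{P/poly}$.
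\end{prop}
\begin{proof}
On inputs $x\in\{0,1\}^n$, a language in $\mathrm{PSPACE}$ is defined by a quantified Boolean formula $\Psi(x)$ of polynomial length. Let $T_x=\{x0,x1\}$, a team over $p_1,\dots,p_{n+1}$. Replace each bound variable of $\Psi$ by $p_{n+1}(s)$ for a correspondingly quantified $s$. Replace $x_i$ by $p_i(s_0)$, and prefix $\exists s_0$. The resulting query holds in $T_x$ iff $\Psi(x)$ is true.

A team formula can be evaluated on $T_x$ by a circuit in $x$ of linear size, with constantly many gates for each subformula and each of the four subteams.
\end{proof}

\subsection{Modal team logic}

Modal team logic $\MTL$~\cite{Mul14} adds $\Box$ and $\Diamond$ to the connectives $\land,\sneg,\lor$, and is evaluated on sets of worlds in a Kripke structure. Classical modal formulas are flat in it. The atoms $D_\delta$ are defined as before, with classical modal formulas as arguments.

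Kontinen et al.~\cite{KMSV17} consider atoms given by a polynomial-time computable family of first-order sentences. These are evaluated on the team, with one unary predicate for each argument. We call such an atom \emph{bounded} if its sentences are identity-free and have bounded quantifier rank.

\begin{thm}
Extend $\MTL$ by finitely many atoms, each of the form $D_\delta$ or bounded. There is a polynomial-time translation from this extension to $\MTL$ that preserves equivalence and does not increase modal depth. Hence satisfiability, validity and model checking for the extension are polynomial-time equivalent to the same problems for $\MTL$, also at each fixed modal depth.
\end{thm}
\begin{proof}
Map each world of the team to the string of truth values of the arguments. The truth of an atom depends only on the image of this map. For a bounded atom, this holds because its sentences are identity-free, and on the image they are $q$-queries for a fixed $q$. So Corollary~\ref{cor:atoms} or Theorem~\ref{thm:main} gives a propositional definition.

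The proof of Lemma~\ref{lem:subst} uses only flatness of the arguments, so it applies to classical modal formulas. Substitute the arguments into the definition and eliminate $\bor$. Atoms do not occur inside one another, so the total increase in length is polynomial.
\end{proof}

\section{Conclusion}

We have shown that the polynomial definability of the standard atoms of dependency is an instance of a general fact. With Boolean negation, every first-order atom has a polynomial definition of bounded negation depth, and so do modular counting and comparisons of counts. In particular, no first-order atom can witness a superpolynomial lower bound for full propositional team logic, whether by formula size games or by any other method. Lower bounds for such atoms concern restricted uses of negation, as in Theorem~\ref{thm:lower}.

Our polynomials have large degree, and for the five standard atoms the formulas of~\cite{LV19} are much shorter. Two questions remain open. We do not know whether one fixed negation depth suffices for all first-order atoms. We also do not know whether counting comparisons may be nested inside quantifiers. The construction in Section~\ref{sec:memory} does not depend on the particular protocol, so progress on simultaneous protocols for threshold circuits would bear directly on the second question.

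\end{document}
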